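# Resonant Non-Gaussianity to All Orders in the Oscillation Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inflationary background that oscillates with frequency $\alpha H$ imprints log-periodic signals on primordial correlators. Duaso Pueyo and Pajer bootstrapped the corresponding bispectra for any number of derivatives, using de Sitter mode functions. The same background also excites the modes, and they left the effect of this excitation open. Here we compute it for every infrared-finite, manifestly local contact interaction, with any number of fields and derivatives. For oscillations of amplitude $b$, we resum all powers of $b\sqrt\alpha$ at large $\alpha$ and bound the error. The answer is a finite sum of the known shapes at sign-flipped energies, multiplied by universal elementary factors. We also obtain the first correction in $b$ exactly, for every frequency and every triangle, in terms of incomplete beta functions. As an application, we give the bispectrum of canonical resonant inflation when the oscillations in the power spectrum are of order one or larger.

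## 1 Introduction

Periodic features in the inflaton Lagrangian break scale invariance to a discrete subgroup and generate resonant non-Gaussianity [2–4]. The most general analytic description of this signal is due to Duaso Pueyo and Pajer [1]. They classified the cubic wavefunction coefficients of the form $\mathrm{Poly}(k_a)/k_T^{p+i\alpha}$ allowed by locality and unitarity, where $k_T=\sum_a k_a$ and $p$ counts derivatives.

That classification keeps the oscillations in the vertex and drops them from the propagators. However, each mode crosses a parametric resonance when its physical momentum equals $\alpha H/2$, and leaves it with a negative-frequency component of size $b\sqrt\alpha$. Including this component is the first open problem listed in [1], where it is noted that the relevant integrals had no exact solution even at first order. The aim of this paper is to include it.

**Excited modes.** Chen [5] showed that the negative-frequency component can dominate near folded triangles (see also [6]). He worked to first order and modelled its growth by an error function. For a state that is excited at all times, it is well known that correlators involve sign-flipped energies [7]. In a resonant model the excitation happens at a definite time, which decides which flips can occur.

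**Beyond first order.** Miranda, Hu, He and Motohashi [8] found the nonlinear form of the power spectrum, together with a resummation that is exact when all excitations occur at one epoch. Creminelli, Renaux-Petel, Tambalo and Yingcharoenrat [9,10] reached all orders in the field, at first order in $b$. Massive exchange with oscillating vertices was solved in [11,12]. Jazayeri, Tong and Zhu [13] derived boundary equations for a heavy field with an oscillating mass. They solved them to first order in the amplitude, and obtained non-perturbative information from scaling exponents and numerics. We know of no analytic resonant bispectrum that holds to all orders in the excitation.

Our treatment of a single mode uses standard ideas: averaging, the Landau–Zener solution [14] and the Bloch–Siegert shift [15]. Passage through a narrow resonance is also familiar from preheating [16]. What is new is the resulting set of correlators, with control of the error.

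**Summary of the results.** Let $\nu\equiv b^2\alpha/16$.

- For $\alpha\to\infty$ at fixed $\nu$, every contact wavefunction coefficient is given by (4.2), up to a relative error $O(\alpha^{-1/2}\ln\alpha)$. At $\nu=0$ this reduces to the result of [1].
- For a cubic coupling with one harmonic only three terms survive, Eq. (4.3). The bispectrum of canonical resonant inflation is (4.5).
- The folded ridge generated by a constant coupling is given to all orders in $\nu$ by (4.6).
- The term linear in $b$ is given without approximation by (5.4). It is the relevant result on CMB scales, where $b\sqrt\alpha\lesssim10^{-2}$ [6].

Section 2 defines the models and the seed shapes. Section 3 solves for the mode functions, and Section 4 derives the all-orders correlators. Section 5 treats the first order exactly. We compare with earlier work in Section 6 and conclude in Section 7. The appendices contain the error estimates.

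## 2 Models and seed shapes

### 2.1 The class of models

We set $H=1$ and define $\tau=-\eta=e^{-t}=1/a$ and $\theta=\alpha\ln\tau$. The action is

$$S=\int dt\,d^3x\,a^3\Big\{\frac Z2\Big[\dot\phi^2-\frac{(\partial_i\phi)^2}{a^2}\Big]+\lambda\,\mathcal O\Big\},\tag{2.1}$$

$$\ln Z=b\cos\theta+b^2\varsigma(\theta),\qquad \lambda=\sum_m\lambda_m e^{im\theta}.\tag{2.2}$$

Here $b\ge0$ and $\lambda$ is a real trigonometric polynomial. The function $\varsigma$ is real and $2\pi$-periodic, and it and each of its derivatives are bounded independently of $b$ and $\alpha$. This includes $Z=1+b\cos\theta$. The operator $\mathcal O$ is real, rotation invariant and manifestly local, with $n\ge3$ fields and $N$ derivatives. We set $p=N+n-3$.

The mode function obeys

$$\ddot\phi_k+(3+\dot Z/Z)\dot\phi_k+k^2\tau^2\phi_k=0.\tag{2.3}$$

For $Z=1$ its solutions are $u_\pm=(1\pm y)e^{\mp y}$, with $y=ik\tau$. The Bunch–Davies condition is $\phi_k\sim Z^{-1/2}u_+$ as $\tau\to\infty$. The bulk-to-boundary propagator is $K=\phi_k(\tau)/\phi_k(0)$, and the power spectrum is $P(k)=|\phi_k(0)|^2/2k^3$.

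At tree level and first order in $\lambda$, summing over the assignments of momenta to fields gives

$$\psi_n=i\int_0^\infty\frac{d\tau}{\tau^4}\,e^{-0^+\tau}\,\lambda\sum_A\mathcal V_A(\mathbf k)\,\tau^{n_A}\prod_{a=1}^n\partial_t^{\,j_{Aa}}K(k_a,\tau).\tag{2.4}$$

The polynomial $\mathcal V_A$ comes from $n_A$ spatial derivatives, and $n_A+\sum_aj_{Aa}=N$. The tree-level bispectrum is $B=2\,\mathrm{Re}\,\psi_3\prod_aP(k_a)$.

We assume infrared finiteness in the form

$$n_A+2\,\#\{a:\ j_{Aa}\ge1\}\ge4\quad\text{for every }A,\tag{2.5}$$

which implies $p\ge2$. The vertex $\phi(\partial_i\phi)^2$ can be brought to this form by integrating by parts in time. This replaces it by $\partial_t[\phi(\partial_i\phi)^2]$ with couplings $-\lambda_m/(1-im\alpha)$, and the boundary term is a pure phase in the wavefunction.

No shape of [1] is lost through (2.5). Their shapes with $p>0$ correspond to amplitudes built from $e_2=\sum_{a<b}k_ak_b$ and $e_3=k_1k_2k_3$, which arise from vertices with time derivatives on at least two fields. Their $p=0$ shape is a combination of those of $\phi\dot\phi^2$ and $\phi(\partial_i\phi)^2$.

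### 2.2 Seed shapes

Define polynomials $R_j$ by $\partial_t^ju_+=R_j(y)e^{-y}$. Thus $R_0=1+y$, $R_1=y^2$, and $R_j$ is monic of degree $j+1$. For arbitrary real energies $\omega_a$, at fixed $\mathcal V_A$, write

$$\tau^{-3}\sum_A\mathcal V_A\,\tau^{n_A}\prod_aR_{j_{Aa}}(i\omega_a\tau)=\sum_{l=1}^pW_l(\omega)\,\tau^l.\tag{2.6}$$

The seed shapes are

$$S_m(\omega)=i\sum_{l=1}^pW_l(\omega)\,\mathcal I\Big(l+im\alpha,\sum_a\omega_a\Big),\qquad \mathcal I(q,E)=\frac{\Gamma(q)}{(iE)^q},\tag{2.7}$$

with the principal branch. For $b=0$ we have $\psi_n=\sum_m\lambda_mS_m(k)$. For $n=3$, $S_1(k)$ is a linear combination of the shapes classified in [1].

For signs $s_a=\pm$ we write $sk=(s_1k_1,\dots,s_nk_n)$ and $E_s=\sum_as_ak_a$. By Stirling's formula, $S_m(sk)$ is $O(\alpha^{p-1/2})$ if $mE_s>0$ and exponentially small if $mE_s<0$.

## 3 Corrected mode functions

In Sections 3 and 4 we take $\alpha\to\infty$ with $\nu$ and the $\lambda_m$ bounded. All estimates are uniform in this regime. We abbreviate $\varepsilon=\alpha^{-1/2}\ln\alpha$.

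### 3.1 Bogoliubov coefficients

Define $c=(c_+,c_-)^T$ by

$$\phi_k=Z^{-1/2}\sum_\pm c_\pm u_\pm,\qquad\dot\phi_k=Z^{-1/2}\sum_\pm c_\pm\dot u_\pm.\tag{3.1}$$

With $w=2k\tau/\alpha$ and $\ell=\ln w$, Eq. (2.3) is equivalent to $\partial_\ell c=Mc$, where

$$M=\frac{\partial_\ell\ln Z}{2}\left[-\begin{pmatrix}0&e^{i\alpha w}\\e^{-i\alpha w}&0\end{pmatrix}+\frac{2}{i\alpha w}\begin{pmatrix}1&e^{i\alpha w}\\-e^{-i\alpha w}&-1\end{pmatrix}\right].\tag{3.2}$$

The initial condition is $c\to(1,0)^T$ as $w\to\infty$. Let $\Sigma[f]=\begin{pmatrix}0&f\\f^*&0\end{pmatrix}$ and $\Sigma_3=\mathrm{diag}(1,-1)$. The largest part of $M$ is $\Sigma[F]$, with

$$F=i\sqrt{\nu\alpha}\,\big(e^{i\Phi_-}-e^{i\Phi_+}\big),\qquad\Phi_\pm=\alpha w\pm\theta.\tag{3.3}$$

Since $\partial_\ell\Phi_\pm=\alpha(w\pm1)$, the resonance is at $w=1$.

### 3.2 A solvable comparison system

We compare $M$ with

$$\tilde M=i(\partial_\ell\vartheta)\Sigma_3+\Sigma[\tilde F],\qquad\tilde F=i\sqrt{\nu\alpha}\,\Lambda\,e^{i\Phi_-},\tag{3.4}$$

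where $\vartheta$ and $\Lambda$ are defined on three intervals. On $w\ge2$ and on $\alpha^{-1/2}\le w\le\frac12$ we take

$$\Lambda=0,\qquad e^{i\vartheta}=h(w)\equiv\Big|\frac{1-w}{1+w}\Big|^{i\nu}.$$

On $\frac12\le w\le2$ we introduce the smooth increasing coordinate $\gamma(w)$ with $\gamma^2/2=w-1-\ln w$, and take

$$e^{i\vartheta}=\Big[\frac{2(w-1)}{(w+1)\gamma}\Big]^{i\nu},\qquad\Lambda=e^{2i\vartheta}\partial_\ell\gamma.$$

Then $\Lambda(1)=1$. Using $\gamma\,\partial_\ell\gamma=w-1$, one finds on all three intervals

$$\partial_\ell\vartheta=\nu\Big[\frac{1-|\Lambda|^2}{w-1}+\frac1{w+1}\Big].\tag{3.5}$$

Appendix A proves that, on each interval, solutions of the two systems with the same initial data stay within $O(\varepsilon)$ of each other.

On the outer intervals the comparison system only multiplies $c_\pm$ by $h^{\pm1}$. On the middle one, put $\tilde c=(e^{i\vartheta}\mathsf A,\,e^{-i\vartheta}\mathsf B)^T$ and $x=\sqrt\alpha\,\gamma$. Then $\Phi_-=x^2/2+\chi$ with $\chi=\alpha-\alpha\ln(\alpha/2k)$, and we obtain the Landau–Zener equations

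$$\partial_x\mathsf A=i\sqrt\nu\,e^{i\Phi_-}\mathsf B,\qquad\partial_x\mathsf B=-i\sqrt\nu\,e^{-i\Phi_-}\mathsf A.$$

They are solved by parabolic cylinder functions of $z=e^{i\pi/4}x$,

$$\mathsf A=\mathcal Ne^{z^2/4}D_{i\nu}(z),\qquad\mathsf B=\mathcal N\sqrt\nu\,e^{i\pi/4-i\chi}e^{-z^2/4}D_{i\nu-1}(z),\tag{3.6}$$

and we choose $\mathcal N=e^{\pi\nu/4}(2\sqrt\alpha)^{-i\nu}$.

For $\arg z=\pi/4$ one has $D_\mu\simeq z^\mu e^{-z^2/4}$. For $\arg z=-3\pi/4$ one must add $\sqrt{2\pi}\,(-z)^{-\mu-1}e^{z^2/4}/\Gamma(-\mu)$. Each term has relative error $O(z^{-2})$ [17]. Hence, up to $O(1/|x|)$,

$$\tilde c=(h,\,0)^T\quad(x>0),\qquad\tilde c=e^{\pi\nu}(h,\ r_kh^*)^T\quad(x<0),$$

where

$$r_k=\sqrt{1-e^{-2\pi\nu}}\;e^{i\arg\Gamma(1+i\nu)}\,(4\alpha)^{-i\nu}\Big(\frac{2k}{k_*}\Big)^{-i\alpha},\qquad k_*=\alpha\,e^{-1+\pi/(4\alpha)}.\tag{3.7}$$

These expressions match the outer solutions at $w=2$ and $w=\frac12$ to $O(\alpha^{-1/2})$.

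### 3.3 Dressing factors

Appendix A also shows that evolution from $w=\alpha^{-1/2}$ through horizon crossing agrees with de Sitter evolution up to $O(\alpha^{-1/2})$. Therefore $\phi_k(0)=e^{\pi\nu}(1+r_k)+O(\varepsilon)$, which is bounded away from zero. With $\Theta$ the step function, define

$$d_+(k,w)=\frac{h(w)\,e^{-\pi\nu\,\Theta(w-1)}}{1+r_k},\qquad d_-(k,w)=\frac{r_k\,h(w)^*\,\Theta(1-w)}{1+r_k}.\tag{3.8}$$

We conclude that, for $k\tau\ge1$,

$$\frac{c_\pm}{\phi_k(0)}=d_\pm(k,w)+O\Big(\varepsilon+\frac1{1+\sqrt\alpha\,|w-1|}\Big),\tag{3.9}$$

and that $P(k)=e^{2\pi\nu}|1+r_k|^2\,[1+O(\varepsilon)]/2k^3$.

## 4 Resonant correlators to all orders

### 4.1 Final result

Let $\xi=\tau/\alpha$, $\xi_0=1/(\alpha\min_ak_a)$ and $Y_s=\prod_ac_{s_a}(k_a)/\phi_{k_a}(0)$. Inserting (3.1) into (2.4) gives (Appendix B)

$$\psi_n=\alpha^p\sum_s\int_{\xi_0}^\infty d\xi\,\Big[iW_p(sk)\,\lambda\,\xi^{p-1}+bF_{1,s}+\frac{F_{2,s}}{\alpha}\Big]e^{-i\alpha E_s\xi}\,Y_s+O(\alpha^{p-2}).\tag{4.1}$$

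Here $F_{1,s}$ and $F_{2,s}$ are polynomial in $\xi$ and periodic in $\theta$. The harmonic $\lambda_m$ has a stationary phase at $\xi_*=m/E_s$, provided this is positive. At that time leg $a$ is at $w=2mk_a/E_s$.

One cannot simply substitute (3.9) into (4.1). The error in (3.9) is as large as the integral itself, and it may oscillate in step with the vertex. Appendix B controls these terms using the exact equation (3.2), with the following outcome.

> **All-orders wavefunction coefficients.** Take any compact set of momenta on which $k_a\ne0$, $E_s\ne0$ and $E_s\ne2mk_a$, for all $a$, all $s$ and all $m$ with $\lambda_m\ne0$. Then, uniformly on this set,
>
> $$\psi_n=\sum_{m\ne0}\lambda_m\sum_{s:\;mE_s>0}S_m(sk)\prod_{a=1}^nd_{s_a}\Big(k_a,\frac{2mk_a}{E_s}\Big)+O(\alpha^{p-1}\ln\alpha).\tag{4.2}$$

The interaction enters only through the seeds. The factors $d_\pm$ are the same for all operators. At $\nu=0$ we have $d_+=1$ and $d_-=0$, and the sum reduces to the resonance approximation of [1], including all its powers of $1/\alpha$.

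### 4.2 The bispectrum

Take $n=3$, $\lambda=\lambda_1e^{i\theta}+\text{c.c.}$ and $k_1\ge k_2\ge k_3$. A leg can be flipped only if it has $w<1$ at the saddle, and this leaves three terms.

- If no legs or all legs are flipped, $w_a=2k_a/k_T<1$ by the triangle inequality, so both terms contribute. They are related by $\lambda_{-1}S_{-1}(-k)=-[\lambda_1S_1(k)]^*$.
- If only leg $a$ is flipped, we need $k_T>4k_a$, which is possible only for $a=3$. The other two legs then have $w>1$.
- If legs $a$ and $b$ are flipped, $w_a<1$ requires $k_a+k_c<k_b$, where $c$ is the third leg. This is impossible.

Writing $r_a=r_{k_a}$ and $E=k_1+k_2-k_3$, we obtain

$$\psi_3=\frac{X-r_1r_2r_3X^*+e^{-2\pi\nu}\,\Theta(k_T-4k_3)\,r_3X'}{(1+r_1)(1+r_2)(1+r_3)}+O(\alpha^{p-1}\ln\alpha),\tag{4.3}$$

where $X=\lambda_1S_1(k_1,k_2,k_3)\,h_T$, $X'=\lambda_1S_1(k_1,k_2,-k_3)\,h_E$, and

$$h_T=\prod_a\Big(\frac{k_T-2k_a}{k_T+2k_a}\Big)^{i\nu},\qquad h_E=\Big[\frac{(2k_1-E)(2k_2-E)(E+2k_3)}{(2k_1+E)(2k_2+E)(E-2k_3)}\Big]^{i\nu}.\tag{4.4}$$

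This holds for every non-degenerate triangle with $k_T\ne4k_3$.

The shape in (4.3) lies outside the ansatz of [1] in several ways. It oscillates in each $k_a$ and in $E$, as well as in $k_T$. It also has branch points of imaginary order at the folded edges. Finally, each factor $1/(1+r_a)$ has a geometric sequence of poles on the ray $\arg k_a=\alpha^{-1}\ln(1/|r_a|)$. The limiting formula thus realizes the tower of poles that was considered and set aside in Appendix A of [1].

### 4.3 Canonical resonant inflation

In the decoupling limit the Goldstone action is $M_{\rm Pl}^2\int a^3\dot H(t+\pi)(\partial_\mu\pi)^2$, and $\zeta=-\pi$ at late times [6,9]. Take $\dot H=\dot H_0Z$ with $Z=1+b\cos\theta$, and set $P_\zeta=1/(2M_{\rm Pl}^2|\dot H_0|)$ and $\pi=P_\zeta^{1/2}\phi$. The cubic vertex is

$$\mathcal O=\tfrac12\phi\big[\dot\phi^2-a^{-2}(\partial_i\phi)^2\big],\qquad\lambda_1=-\tfrac i2\,b\alpha P_\zeta^{1/2}.$$

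We treat the gradient term as explained below (2.5). At leading order in $\alpha$ this does not change its seed. The flat-space vertex is $\sum_{a<b}(\mathbf k_a\cdot\mathbf k_b-s_as_bk_ak_b)=-E_s^2/2$. For $E_s>0$, Stirling's formula then gives

$$\lambda_1S_1(sk)\simeq s_1s_2s_3\,\alpha^2\sqrt{2\pi\nu P_\zeta}\;e_3\,(E_s/k_*)^{-i\alpha}.$$

Define $e^{-i\varphi}=h_T(k_T/k_*)^{-i\alpha}$ and $e^{-i\varphi'}=h_E(E/k_*)^{-i\alpha}$. Then

$$B_\zeta=-\frac{\alpha^2\sqrt{2\pi\nu}\,P_\zeta^2\,e^{6\pi\nu}}{4(k_1k_2k_3)^2}\,\mathrm{Re}\Big\{\prod_a(1+r_a^*)\Big[e^{-i\varphi}-r_1r_2r_3e^{i\varphi}-e^{-2\pi\nu}\Theta(k_T-4k_3)\,r_3e^{-i\varphi'}\Big]+O(\varepsilon)\Big\}.\tag{4.5}$$

The first two terms combine into

$$\mathrm{Re}\Big\{e^{-i\varphi}\Big[\prod_a(1+r_a^*)-\prod_a(1-e^{-2\pi\nu}+r_a^*)\Big]\Big\},$$

which is $O(e^{-2\pi\nu})$. So the leading-order bispectrum grows as $e^{4\pi\nu}$, like the square of the power spectrum. Keeping only the first term in (4.5) would wrongly give an exponentially growing $f_{\rm NL}$.

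### 4.4 The folded ridge

The constant part $\lambda_0$ of the coupling does not appear in (4.2). It dominates when some $E_s$ is $O(1/\alpha)$. Take $n=3$, with the $k_a$ bounded above and away from zero, and with $\alpha(k_2+k_3-k_1)$ bounded. Appendix C proves that, for every $\delta>0$,

$$\psi_3=i\lambda_0\,\alpha^p\sum_{s=\pm(-,+,+)}W_p(sk)\int_0^\infty d\xi\,\xi^{p-1}e^{-i\alpha E_s\xi}\prod_ad_{s_a}(k_a,2k_a\xi)+O(\alpha^{p-1/2+\delta}).\tag{4.6}$$

The integrand is elementary, and $d_-$ restricts it to a finite range. The ridge is therefore finite at exactly folded triangles, for every $\nu$.

## 5 Exact frequency dependence at first order

We now let $\alpha>0$ be arbitrary and compute the term of $\psi_n$ that is linear in $b$. First-order resonant mode functions were studied in [3,4,6], and the diagram below is a massless relative of the exchange diagrams of [11,12].

### 5.1 The propagator

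The correction to $K$ satisfies

$$(\partial_t^2+3\partial_t-y^2)\,\delta K=\frac b2\sum_{\mu=\pm i\alpha}\mu\,\tau^\mu y^2e^{-y}.$$

Define

$$\rho_\mu(k)=\frac{b\,\Gamma(2+\mu)}{4(\mu-1)(2ik)^\mu},\qquad Q_\mu=\frac{\Gamma(1+\mu,2y)}{\Gamma(1+\mu)}.\tag{5.1}$$

The solution and its time derivatives are

$$\partial_t^j\delta K=\sum_{\mu=\pm i\alpha}\Big\{\rho_\mu\big[Q_\mu R_j(-y)e^{y}-R_j(y)e^{-y}\big]+\frac b2\tau^\mu L_j(y)e^{-y}\Big\},\tag{5.2}$$

$$L_0=\frac y{\mu-1},\qquad L_{j+1}=(y-\mu-y\partial_y)L_j+\frac{\mu+1}{\mu-1}\,y\,R_j(-y).$$

To verify this, note that $\rho_\mu\partial_tQ_\mu=\frac b2\frac{\mu+1}{\mu-1}\tau^\mu ye^{-2y}$, which gives the recursion. Hence

$$L_1=-\frac{\mu y^2}{\mu-1},\qquad L_2=\frac{\mu(\mu+2)y^2+y^3}{\mu-1}.$$

So $L_2+3L_1-y^2L_0=\mu y^2$, which is the equation of motion. Moreover $\delta K$ vanishes at $\tau=0$. It contains no $e^{+y}$ at early times, because $Q_\mu\sim(2y)^\mu e^{-2y}/\Gamma(1+\mu)$. These conditions fix it uniquely.

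### 5.2 Final result

The only new integral needed is, for $\mathrm{Re}\,q>0$ and $E>0$,

$$\int_0^\infty d\tau\,\tau^{q-1}e^{-iE\tau}Q_\mu=\mathcal I(q,E)\;I_{E/(E+2k)}(q,1+\mu).\tag{5.3}$$

Here $I_z(q,q')=\frac{\Gamma(q+q')}{\Gamma(q)\Gamma(q')}\int_0^zdv\,v^{q-1}(1-v)^{q'-1}$ is the regularized incomplete beta function. To prove (5.3), rotate $\tau=-iT$ and write

$$\Gamma(1+\mu,2kT)=T^{1+\mu}\int_{2k}^\infty d\omega\,\omega^\mu e^{-\omega T}.$$

The double integral converges absolutely. Performing the $T$ integral and setting $v=E/(E+\omega)$ gives the result.

Let $E_a=k_T-2k_a$ and $z_a=E_a/k_T$. Let $W_l^{a,\mu}$ be defined by (2.6) at $\omega=k$, with $R_j$ replaced by $L_j$ on leg $a$. Since $L_j$ has degree at most $j+1$ and is divisible by $y^2$ for $j\ge1$, again $1\le l\le p$. Inserting (5.2) into (2.4) gives the following.

> **Exact first-order correction.** For all $\alpha>0$ and all physical momenta with $k_a\ne0$,
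>
> $$\delta\psi_n=\sum_m\lambda_m\sum_{a}\sum_{\mu=\pm i\alpha}\Big\{\rho_\mu(k_a)\big[\tilde S_m^{a,\mu}-S_m(k)\big]+\frac{ib}2\sum_lW_l^{a,\mu}\,\mathcal I(l+im\alpha+\mu,k_T)\Big\},\tag{5.4}$$
>
> $$\tilde S_m^{a,\mu}=i\sum_lW_l(k_1,\dots,-k_a,\dots,k_n)\;\mathcal I(l+im\alpha,E_a)\;I_{z_a}(l+im\alpha,1+\mu).$$

In words, $\tilde S$ is the flipped seed with each folded singularity $E_a^{-q}$ multiplied by $I_{z_a}(q,1+\mu)$. This removes the singularity exactly, because $z^{-q}I_z$ is analytic at $z=0$, with

$$\lim_{z\to0}z^{-q}I_z(q,1+\mu)=\frac{\Gamma(q+1+\mu)}{\Gamma(q+1)\,\Gamma(1+\mu)}.\tag{5.5}$$

For example, $\mathcal O=\dot\phi^3/3!$ has $S_m=e_3^2\,\Gamma(q)\,k_T^{-3}(ik_T)^{-im\alpha}$, with $q=3+im\alpha$. Correlating the signs in $\mu=\pm i\alpha$ and $S_{m\pm1}$,

$$\delta\psi_3=\sum_{m,\pm}\lambda_m\Big\{S_m\sum_a\rho_\mu(k_a)\big[z_a^{-q}I_{z_a}(q,1+\mu)-1\big]-\frac{3b}2\frac{\mu}{\mu-1}S_{m\pm1}\Big\}.\tag{5.6}$$

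## 6 Comparison with previous results

**The linear bispectrum.** As $\nu\to0$, Eq. (4.5) becomes

$$B_\zeta=-\frac{\sqrt{2\pi}\,b\,\alpha^{5/2}P_\zeta^2}{16\,e_3^2}\cos\big(\alpha\ln(k_T/k_*)\big).$$

This is the shape of [4], with the amplitude quoted in [10].

**Agreement between the two calculations.** Sections 4 and 5 are independent. At large $\alpha$, $\rho_{i\alpha}(k)\simeq\sqrt{2\pi\nu}\,(2k/k_*)^{-i\alpha}$, which is $r_k$ at small $\nu$. For $m=1$ and $\mu=i\alpha$, the beta integral has its stationary point at $v=\frac12$, so $I_{z_a}\to\Theta(k_T-4k_a)$. Thus (5.4) reproduces the term of (4.3) that is linear in $r_a$. For the constant coupling of $\dot\phi^3/3!$ at a folded triangle, (4.6) and (5.6) both give $-i\lambda_0r_1\alpha^3e_3^2/(3k_T^3)$ at this order.

**Oscillating couplings have no folded peak at this order.** The step at $k_T=4k_3$ is already visible in the error-function estimate of [1]. That paper also expects the negative-frequency terms to peak at folded triangles. For $m=1$ and $\mu=i\alpha$, however, the modulus of (5.5) is $2^l/\sqrt{\pi\alpha}$ at large $\alpha$. This term is therefore small at the folded edge $z_a=0$, and is unsuppressed for $k_a<k_T/4$. The folded peak comes from the constant coupling, as in [5].

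**The tail of the folded ridge.** For $m=0$ the beta function in (5.6) is elementary:

$$I_z(3,1+\mu)=1-(1-z)^{1+\mu}\big[1+(1+\mu)z+\tfrac12(1+\mu)(2+\mu)z^2\big].$$

For $z\ll\alpha^{-1/2}$ this reproduces the profile of [5]. Further out, the error-function model of [5] gives a damping factor $e^{-\alpha z^2/2}$. The exact result has no such damping, since $|(1-z)^{1+i\alpha}|=1-z$, and the ridge falls off only as $1/z$.

**The power spectrum.** Our $P(k)$ has the general form found in [8]. Its Bogoliubov coefficient obeys $|\beta|^2=e^{|\beta_1|^2}-1$, where $|\beta_1|^2=2\pi\nu$ is the first-order value. The single-epoch resummation gives $\sinh^2|\beta_1|$ instead. As [8] anticipates, the two differ because the resonance lasts a finite time.

## 7 Conclusions

We have extended the resonant shapes of [1] to include the excitation of the modes, for any number of fields and derivatives. At high frequency the series in $b\sqrt\alpha$ sums to the elementary expression (4.2). At first order, (5.4) holds for all frequencies and configurations.

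Several questions remain open.

- Eq. (4.2) is the leading term at large $\alpha$, and we have not computed the constant in its error. For a purely constant coupling away from folded triangles it gives only an upper bound.
- Eq. (4.2) is not uniform at the threshold $k_T=4k_3$, at folded triangles or in the squeezed limit. Apart from the ridge (4.6), we have resolved these regions only at first order in $b$.
- All our results are at tree level. Loops and backreaction will limit the values of $\nu$ that a given model can reach.
- We have not compared the new shapes with data.

## Appendix A: Error estimates for the mode functions

**Negligible terms.** Call a matrix function on $w\ge\alpha^{-1/2}$ *negligible* if it equals $\partial_\ell G'+R$, where $G'\to0$ as $w\to\infty$ and

$$\sup|G'|+\int d\ell\,\big(\sqrt\alpha\,|G'|+|R|\big)=O(\varepsilon).$$

Three kinds of entries are negligible.

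(a) Any entry that is $O(\alpha^{-1/2}/(1+w))$. Take $G'=0$.

(b) $fe^{im\theta}$, with $m\ne0$ and $f,\partial_\ell f=O(1/(1+w))$. Take $G'=fe^{im\theta}/(im\alpha)$.

(c) $fe^{i\Phi}$, with $\Phi=\pm(\alpha w+m\theta)$, $m\ne0$, and $f,\partial_\ell f$ bounded. Take $G'=fe^{i\Phi}/(i\partial_\ell\Phi+\sqrt\alpha)$. With $\Delta^2=(w+m)^2+1/\alpha$,

$$|G'|\le\frac C{\alpha\Delta},\qquad|R|\le\frac C{\sqrt\alpha\,\Delta}+\frac{Cw}{\alpha\Delta^2}.$$

The claim follows, uniformly in $m$, from $\int d\ell/\Delta=O(\ln\alpha)$ and $\int dw/\Delta^2\le\pi\sqrt\alpha$.

The difference $M'=M-\Sigma[F]$ is bounded and negligible. In the first matrix of (3.2), the $\varsigma$ term is an absolutely convergent Fourier sum of type (c), because $\alpha b^2$ is bounded and $\partial_\theta\varsigma$ has no zero mode. In the second matrix, the $\cos\theta$ term has amplitude $b/w$ and is of types (b) and (c). The $\varsigma$ term there is of type (a).

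**Comparison with $\tilde M$.** On each of the three intervals let $G=\Sigma[g]$, with

$$g=\sqrt{\frac\nu\alpha}\Big[\frac{1-\Lambda}{w-1}e^{i\Phi_-}-\frac{e^{i\Phi_+}}{w+1}\Big].$$

Since $\Lambda(1)=1$, the two coefficients are smooth. They and their $\ell$-derivatives are $O(1/(1+w))$. Consider

$$\mathcal R=M-\tilde M-\partial_\ell G-GM+\tilde MG.$$

Differentiating the phases in $G$ cancels $\Sigma[F]-\Sigma[\tilde F]$. Differentiating the coefficients gives terms of type (a), as do $GM'$ and $(\partial_\ell\vartheta)\Sigma_3G$. Apart from $M'$, what remains is the diagonal matrix

$$-i(\partial_\ell\vartheta)\Sigma_3-G\,\Sigma[F]+\Sigma[\tilde F]\,G.$$

Its upper entry is $-i\partial_\ell\vartheta-gF^*+\tilde Fg^*$, and its lower entry is the complex conjugate. The non-oscillating part of $-gF^*+\tilde Fg^*$ is

$$i\nu\Big[\frac{(1-\Lambda)+\Lambda(1-\Lambda^*)}{w-1}+\frac1{w+1}\Big]=i\partial_\ell\vartheta,$$

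by (3.5). The other terms are proportional to $e^{\pm2i\theta}$ and are of type (b). Hence $\mathcal R=\partial_\ell G'+R$ is negligible.

Now $\hat c=(1-G-G')c$ obeys

$$\partial_\ell\hat c=\tilde M\hat c+(R-G'M+\tilde MG')\,c.$$

Because $M$ and $\tilde M$ are $O(\sqrt\alpha)$, the last matrix has $L^1$ norm $O(\varepsilon)$.

The propagator of $\tilde M$ is uniformly bounded. On the outer intervals it is a diagonal phase. On the middle one it is built from $(\mathsf A,\mathsf B)$ and $(\mathsf B^*,\mathsf A^*)$, which are bounded and satisfy $|\mathsf A|^2-|\mathsf B|^2=1$. Gronwall's inequality therefore gives $c=\tilde c+O(\varepsilon)$ on each interval.

**Late times.** Rescale to $k=1$, which shifts $\theta$ by a constant, and let a prime denote $\partial_\tau$. For $1\le\tau\le\sqrt\alpha/2$, write

$$\begin{pmatrix}\phi\\Z\phi'\end{pmatrix}=Uc^{0},\qquad U=\begin{pmatrix}u_+&u_-\\u_+'&u_-'\end{pmatrix}.$$

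The matrix $U/\tau$, its inverse and their derivatives are bounded, so $c^0=c+O(b)$. The equation of motion is

$$\partial_\tau c^0=U^{-1}\begin{pmatrix}0&Z^{-1}-1\\1-Z&0\end{pmatrix}Uc^0=\big[b\cos\theta\;\mathsf Q(\tau)+O(b^2)\big]c^0,$$

with $\mathsf Q$ and $\mathsf Q'$ bounded. Since $\cos\theta$ has an antiderivative that is $O(\tau/\alpha)$, one integration by parts shows that $c^0$ changes by $O(b\tau^2/\alpha+b^2\tau)=O(\alpha^{-1/2})$.

For $\tau\le1$ we use

$$Z\phi'=\tau^2\Big[(Z\phi')(1)+\int_\tau^1Z\phi\,\frac{d\tau_1}{\tau_1^2}\Big].$$

Integrating once more gives a Volterra equation for $\phi$ with kernel $Z(\tau_1)\tau_1^{-2}\int_\tau^{\tau_1}d\tau_2\,\tau_2^2/Z(\tau_2)$. This kernel is bounded, and the equation differs from its $Z=1$ version by $O(b)$. Hence $\phi$ is bounded, $\dot\phi=O(\tau^2)$, and $\phi(0)=c^0_+(1)+c^0_-(1)+O(b)$. This completes the proof of (3.9).

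## Appendix B: The vertex integral

**Derivation of (4.1).** Consider functions $F_0(\xi)+bF_1(\xi,\theta)+\alpha^{-1}F_2(\xi,\theta)$ that are polynomial in $\xi$ with uniformly bounded coefficients. We require $F_1$ to be a trigonometric polynomial in $\theta$, and $F_2$ to be periodic with uniformly bounded derivatives.

Since $b^2=16\nu/\alpha$, this class is closed under products. It is also closed under $\alpha^{-1}\partial_t=-\partial_\theta-\alpha^{-1}\xi\partial_\xi$, which yields an element with $F_0=0$. It contains $Z^{-1/2}$, with $F_0=1$, and $\alpha^{-1}(3+\dot Z/Z)$, with $F_0=0$. Iterating (2.3) therefore gives

$$(\alpha^{-1}\partial_t)^j\phi=T_j\,\phi+T_j'\,\alpha^{-1}\dot\phi,$$

with $T_j$ and $T_j'$ in the class. Their $F_0$ parts are those of an oscillator of frequency $k\xi$, and $T_j$ is divisible by $\xi^2$ for $j\ge1$. By (3.1),

$$\partial_t^j\phi=\alpha^{j+1}\sum_{s=\pm}\big[(isk\xi)^{j+1}+bF_1+\alpha^{-1}F_2\big]c_s\,e^{-isk\tau},$$

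where the bracket is divisible by $\xi^2$ for $j\ge1$. Condition (2.5) then cancels the factor $\xi^{-4}$ in the measure.

For $\xi\le\xi_0$ we have $\partial_t^j\phi=O(\alpha^{j-1}\tau^2)$ when $j\ge1$. By (2.5), that region contributes $O(\alpha^{N-2})$. This proves (4.1).

**Three estimates.** Call a smooth function $f(\xi,\theta)$, periodic in $\theta$, an *amplitude of degree $D$* if every $(\xi\partial_\xi)^i\partial_\theta^jf$ is $O((1+\xi)^D)$ on $\xi\ge\xi_0$, uniformly in $\alpha$. The $Y_s$ are bounded by (3.9). By (3.2), with $\partial_\ell=\xi\,d/d\xi$,

$$\partial_\ell Y_s=\sum_{s'}\Big[\sqrt\alpha\sum_\pm g^\pm_{ss'}(\xi)e^{\pm i\theta}+g^0_{ss'}(\xi,\theta)\Big]e^{i\alpha(E_s-E_{s'})\xi}\,Y_{s'}.\tag{B.1}$$

The $g$'s are amplitudes of degree zero, and $s'$ differs from $s$ in at most one entry. Define

$$J_{m,s}[f]=\int_{\xi_0}^\infty d\xi\,f\,e^{im\theta-i\alpha E_s\xi}\,Y_s.$$

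The regulator replaces $E_s$ by $E_s-i0$ and does not affect the bounds below.

*(i) For any amplitude $f(\xi,\theta)$, $J_{m,s}[f]=O(1)$.* A bounded range of $\xi$ is trivial. On the tail, integrate $e^{-i\alpha E_s\xi}$ by parts, using $E_s\ne0$. By (B.1), this gives integrals of the same type with the degree lowered by one and no positive power of $\alpha$. After finitely many steps they converge absolutely.

For $f=f(\xi)$ we can integrate the whole phase by parts. With $\tilde f=f/(m-E_s\xi)$,

$$J_{m,s}[f]=\frac i\alpha\int d\xi\,e^{im\theta-i\alpha E_s\xi}\big[\partial_\xi(\xi\tilde f)\,Y_s+\tilde f\,\partial_\ell Y_s\big]+\text{boundary terms}.\tag{B.2}$$

*(ii) For any amplitude $f(\xi)$, $J_{m,s}[f]=O(\varepsilon)$.* Use a fixed smooth partition of unity. Where $\tilde f$ is an amplitude, (i) and (B.1) bound (B.2) by $O(\alpha^{-1/2})$. This fails only near $\xi=m/E_s$. There, remove an interval of half-width $\alpha^{-1/2}$, which contributes $O(\alpha^{-1/2})$. Outside it, $\tilde f=O(1/|\xi-m/E_s|)$ and $\partial_\ell Y_s=O(\sqrt\alpha)$. Taking absolute values in (B.2) gives $O(\varepsilon)$.

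*(iii) If $\tilde f$ is an amplitude everywhere, $J_{m,s}[f]=O(\varepsilon/\sqrt\alpha)$.* Insert (B.1) into (B.2). Apply (ii) to the terms proportional to $\sqrt\alpha$, and (i) to the rest.

**Proof of (4.2).** In the integral in (4.1), the $F_2$ terms are $O(1/\alpha)$ by (i). The $F_1$ terms are $O(\varepsilon/\sqrt\alpha)$ by (ii). By (iii), the leading terms are also $O(\varepsilon/\sqrt\alpha)$ away from the saddles. This covers $m=0$ entirely, because $\tilde f\propto\xi^{p-2}$ and $p\ge2$.

It remains to treat $f=\xi^{p-1}\chi_*(\xi)$, where $\chi_*$ is a smooth cutoff equal to one near $\xi_*=m/E_s>0$. By hypothesis $2k_a\xi_*\ne1$. So, if the support of $\chi_*$ is small enough, the phases $\Psi=\pm\theta+\alpha(E_s-E_{s'})\xi$ in (B.1) obey $|\partial_\ell\Psi|\ge C\alpha$ on it. Define

$$\tilde Y_s=Y_s-\sqrt\alpha\sum_{s',\pm}\frac{g^\pm_{ss'}\,e^{i\Psi}}{i\,\partial_\ell\Psi}\,Y_{s'}.$$

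By (B.1), $\partial_\ell\tilde Y_s=O(1)$. Replacing $Y_s$ by $\tilde Y_s$ in $J_{m,s}$ costs $O(\varepsilon/\sqrt\alpha)$, by (ii).

Next replace $\tilde Y_s(\xi)$ by $\tilde Y_s(\xi_*)$. The difference is $O(|\xi-\xi_*|)$, so the region $|\xi-\xi_*|<\alpha^{-1/2}$ costs $O(1/\alpha)$. Outside it, one integration by parts costs

$$O\Big(\frac1\alpha\int\frac{d\xi}{|\xi-\xi_*|}\Big)=O(\varepsilon/\sqrt\alpha).$$

By (3.9), $\tilde Y_s(\xi_*)=\prod_ad_{s_a}(k_a,2k_a\xi_*)+O(\varepsilon)$. Finally, ordinary stationary phase and Stirling's formula give

$$i\alpha^pW_p(sk)\int d\xi\,\chi_*\,\xi^{p-1}e^{im\theta-i\alpha E_s\xi}=S_m(sk)+O(\alpha^{p-1}),$$

with $S_m=O(\alpha^{p-1/2})$. Adding the errors proves (4.2).

## Appendix C: The folded ridge

Estimate (i) fails when $E_s\to0$, so we treat the tail differently. Split (4.1) with a smooth cutoff at $\xi\sim\alpha^\kappa$, where $\kappa>0$ is small.

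**The tail.** Put $\beta=e^{i\alpha w}c_-$ and $\sigma=\frac12\partial_\theta\ln Z=O(b)$, and recall $y=i\alpha w/2$. Equation (3.2) becomes

$$\frac{\partial_\ell c_+}\alpha=\sigma\Big[\frac{c_+}y+\Big(\frac1y-1\Big)\beta\Big],\qquad\frac{\partial_\ell\beta}\alpha=iw\beta-\sigma\Big[\Big(\frac1y+1\Big)c_++\frac\beta y\Big].$$

The Riccati equation for $\beta/c_+$ can be solved up to $O(w^{-L})$ by a finite series $\varrho=\sum_{j=1}^L\varrho_j(\theta)w^{-j}$. The term $iw\varrho$ fixes each $\varrho_j$ algebraically from the earlier ones. Each $\varrho_j$ is periodic and, together with its derivatives, $O(b)$.

The remainder $\beta_L=\beta-\varrho\,c_+$ obeys

$$\partial_\ell\beta_L=\big[i\alpha w+O(1/w)\big]\beta_L+O(\alpha w^{-L})$$

and vanishes at infinity. Hence $\beta_L=O(\alpha w^{-L})$.

Up to such errors, the tail integrand is an amplitude times $e^{-i\alpha k_T\xi}\prod_ac_+(k_a)$, and $\alpha^{-1}\partial_\ell c_+$ is an amplitude of degree zero times $c_+$. Each integration by parts then gains a factor $1/\xi=O(\alpha^{-\kappa})$. Since $L$ is arbitrary, the tail is smaller than any power of $1/\alpha$.

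**The remaining range.** Here every polynomial is $O(\alpha^{C\kappa})$, where $C$ depends only on the vertex. The $F_1$ and $F_2$ terms are therefore $O(\alpha^{C\kappa-1/2})$.

Consider a leading term other than the two with $m=0$ and $s=\pm(-,+,+)$. Either $E_s$ is bounded away from zero, or $m\ne0$ and $|m-E_s\xi|\ge\frac12$ throughout the range. In both cases the argument of (ii), with absolute values, gives $O(\varepsilon\,\alpha^{C\kappa})$.

In the two remaining terms we insert (3.9). Its error also integrates to $O(\varepsilon\,\alpha^{C\kappa})$. Choosing $\kappa<\delta/C$ proves (4.6).
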